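\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\llam}{\underline{\lambda}}
\newcommand{\ulam}{\overline{\lambda}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Narrow}{\textsc{Narrow}}
\newcommand{\Locate}{\textsc{Locate}}
\newcommand{\Bin}{\textsc{BinSearch}}

\title{A Strongly Polynomial Algorithm for Rank-1 Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bimatrix game has rank one if its two payoff matrices add up to a matrix of rank one. Adsul, Garg, Mehta, Sohoni, and von Stengel find a Nash equilibrium of such a game by a binary search, in which the number of linear programs (LPs) to be solved grows with the bit length of the payoffs. We remove this dependence, with these results:
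(1) An equilibrium of any $m\times n$ rank-1 game with real payoffs and $n\le m$ can be found deterministically by solving $O(mn^2\log m)$ LPs.
(2) Together with the recent strongly polynomial algorithms for linear programming, this solves rank-1 games in strongly polynomial time.
(3) The underlying method is a parametric search that applies to every LP with one parameter in its objective and treats the LP solver as a black box.
(4) The earlier binary search can take a number of iterations that is exponential in the number of strategies.
\end{abstract}

\section{Introduction}

A game-theoretic model is usually analyzed by computing its Nash equilibria. For two players in strategic form, that is, for bimatrix games, finding one equilibrium is PPAD-complete (Chen, Deng, and Teng, 2009). Zero-sum games, in contrast, are solved by a single linear program (LP). Kannan and Theobald (2010) measure how far a game $(A,B)$ is from being zero-sum by its \emph{rank}, the rank of $A+B$.

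Adsul, Garg, Mehta, and Sohoni (2011) discovered that games of rank~1 can be solved in polynomial time. Our starting point is the complete treatment, including degenerate games, by Adsul, Garg, Mehta, Sohoni, and von Stengel (2018), cited below as AGMSS. Their algorithm is a binary search over a one-parameter family of LPs. The approach has been extended to bilinear games (Garg, Jiang, and Mehta, 2011), to symmetric equilibria (Mehta, Vazirani, and Yazdanbod, 2014), and to games that are strategically equivalent to rank-1 games (Heyman, 2019). It is not expected to extend to higher rank. Rank~3 is PPAD-hard (Mehta, 2014), and the same has been announced for rank~2 (see AGMSS, Section~1).

The bound of AGMSS on the number of LPs is a polynomial in the bit length $L$ of the payoffs. A \emph{strongly polynomial} algorithm would use a number of arithmetic operations that is polynomial in the number of strategies alone. Until recently, no such algorithm was known even for zero-sum games. This obstacle, Smale's ninth problem, has been removed by OpenAI (2026); see also arXiv:2612.15390 (2026). However, a better LP solver does not shorten the binary search, which we show can take exponentially many iterations in the number of strategies.

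We prove that an $m\times n$ rank-1 game with $n\le m$ can be solved with
\[
O(mn^2\log m)
\]
LPs, whatever the payoffs are, and hence in strongly polynomial time. No nondegeneracy assumption is made. For rational payoffs the number of LPs is also $O(n(m\log m+\log L))$. The reduction to linear programming is proved in full here. The recent LP algorithms enter only as the subroutine that it calls. Some such subroutine is necessary, because zero-sum games are a special case.

The classical substitute for binary search is the parametric search of Megiddo (1979), applied to LPs by Norton, Plotkin, and Tardos (1992). It simulates a solver at the unknown parameter value, and requires that the solver only compare affine functions of the parameter. A strongly polynomial solver need not have this property. Our search makes no assumption about how the solver works.

Section~\ref{s-games} recalls how rank-1 games lead to parameterized LPs. Section~\ref{s-brackets} states the search problem for a general parameterized LP. In Section~\ref{s-scales} we show that the duality gaps of such an LP exhibit only polynomially many scales. This is used in Section~\ref{s-narrow} to estimate a gap up to a constant factor. Section~\ref{s-locate} shows that few such estimates solve the search problem exactly. The main theorem follows in Section~\ref{s-main}. The games on which binary search is slow are constructed in Section~\ref{s-slow}, and Section~\ref{s-concl} lists open questions.

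\section{Rank-1 games and linear programming}
\label{s-games}

This section fixes the model of computation and states the two known results on which we build.

Vectors are columns, $\zero$ and $\one$ are the all-zero and all-one vectors, and logarithms have base~2. For an $m\times n$ game $(A,B)$, the sets of mixed strategies are
\[
X=\{x\in\R^m\mid x\ge\zero,\ \one\T x=1\},\qquad
Y=\{y\in\R^n\mid y\ge\zero,\ \one\T y=1\}.
\]
A pair $(x,y)\in X\times Y$ is a \emph{Nash equilibrium} if $x$ maximizes $x\T Ay$ over $X$ and $y$ maximizes $x\T By$ over $Y$. We consider games with $A+B=ab\T$, where $a\in\R^m$ and $b\in\R^n$ can be read off from a column and a row of $A+B$.

\begin{definition}
\label{d-strong}
An algorithm is \emph{strongly polynomial} if
\begin{itemize}
\item[\rm(i)] its number of operations (additions, subtractions, multiplications, divisions, comparisons) is bounded by a polynomial in the number of input numbers, and
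\item[\rm(ii)] for rational input, all numbers that it computes have bit length polynomial in that of the input.
\end{itemize}
\end{definition}

\begin{theorem}[OpenAI, 2026; see also arXiv:2612.15390]
\label{t-lp}
There is a strongly polynomial algorithm that returns an optimal solution to a given LP or reports that none exists.
\end{theorem}

In the real-number model of computation, only condition (i) is required. Our reduction preserves (i) for real input, and (i) and (ii) together for rational input. It therefore transfers either notion from LPs to rank-1 games.

Following AGMSS, consider for $\lambda\in\R$ the dual pair of LPs
\begin{equation}
\label{PD}
\begin{array}{llll}
P_\lambda:& \text{minimize } v &\text{subject to}& A\T x+\one v\ge b\lambda,\quad x\in X,\\[.5ex]
D_\lambda:& \text{maximize } \lambda b\T y+t &\text{subject to}& Ay+\one t\le\zero,\quad y\in Y.
\end{array}
\end{equation}
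Both are feasible, so they have a common optimal value $\phi(\lambda)$.

\begin{lemma}[AGMSS]
\label{l-nash}
If $(x,v)$ is optimal for $P_\lambda$, $(y,t)$ is optimal for $D_\lambda$, and $x\T a=\lambda$, then $(x,y)$ is an equilibrium of $(A,B)=(A,-A+ab\T)$.
\end{lemma}

\begin{proof}
We have
\[
0=v-\lambda b\T y-t=x\T(-Ay-\one t)+y\T(A\T x+\one v-b\lambda).
\]
Both terms on the right are nonnegative and hence zero. So $x\T Ay=-t$ while $Ay\le-\one t$, and $x$ is a best response to $y$. Because $B\T x=-A\T x+b\lambda$, we also have $x\T By=v$ while $B\T x\le\one v$, and $y$ is a best response to $x$.
\end{proof}

Like AGMSS, we maintain an interval of parameters with $x\T a\ge\lambda$ at its left end and $x\T a\le\lambda$ at its right end, for suitable optimal $x$. Once $\phi$ is affine on this interval, interpolation gives an equilibrium. What is new is the choice of the points at which the interval is divided.

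\section{Brackets and gaps}
\label{s-brackets}

In this section and the next three we consider a general parameterized LP. We first state the search problem and describe three basic operations.

Let $C\in\R^{N\times d}$ have rank $d\ge2$, and let $h\in\R^N$ and $c_0,c_1\in\R^d$. For $z\in\R^d$, let $\sigma(z)=h-Cz$ be the vector of slacks, and let $Z=\{z\mid\sigma(z)\ge\zero\}$. Consider the LP
\begin{equation}
\label{primal}
\text{maximize }\ \ell_z(\lambda)=(c_0+\lambda c_1)\T z\quad\text{subject to}\quad z\in Z
\end{equation}
and its dual
\begin{equation}
\label{dual}
\text{minimize }\ h\T w\quad\text{subject to}\quad C\T w=c_0+\lambda c_1,\quad w\ge\zero.
\end{equation}
We assume that their optimal value $\phi(\lambda)$ exists for all $\lambda$ in a given compact interval $I_0$ of positive length. Because $C$ has rank $d$, the function $\phi$ is the maximum of the affine functions $\ell_z$ for the vertices $z$ of $Z$, so it is convex and piecewise linear. A \emph{breakpoint} is an interior point of $I_0$ where the slope of $\phi$ changes.

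When a linear function is optimized over $Z$, we may assume that the solution is a vertex. Indeed, as long as the tight rows of $C$ have rank less than $d$, one can move along a vector in their kernel, without changing the objective, until a further row becomes tight. This takes at most $d$ Gaussian eliminations, which are strongly polynomial (Edmonds, 1967).

Our algorithm maintains a \emph{bracket} $I=[\llam,\ulam]$, initially $I_0$. To \emph{cut} at an interior point $\lambda$ of $I$ means to ask a \emph{referee}, who replaces $I$ by $[\llam,\lambda]$ or by $[\lambda,\ulam]$. The referee may follow any rule, also an adaptive one. A cut at any other point has no effect. The goal is to reach a bracket on which $\phi$ is affine.

By convexity, $\phi$ is affine on $I$ if and only if its value at the midpoint is the average of its values at the ends. We check this at the start and after each cut. \emph{If it holds, the entire computation halts.} All statements about the outcome of a step assume that the computation has not halted, so that $I$ has a breakpoint in its interior.

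The \emph{gap} of a point $z\in Z$ is the function $g_z=\phi-\ell_z$. It is nonnegative, convex, and piecewise linear. Every $w$ that is feasible for \eqref{dual} satisfies $h\T w-\ell_z(\lambda)=w\T\sigma(z)$. Hence
\begin{equation}
\label{gap}
g_z(\lambda)=\min\{w\T\sigma(z)\mid w\text{ is feasible for \eqref{dual}}\},
\end{equation}
and every optimal solution $w$ to \eqref{dual} attains this minimum. For the current bracket, let
\[
\alpha(z)=\min_{\lambda\in I}g_z(\lambda),\qquad \beta(z)=\max_{\lambda\in I}g_z(\lambda).
\]
A cut never decreases $\alpha(z)$ and never increases $\beta(z)$. We always have $\beta(z)>0$, since otherwise $\phi=\ell_z$ on $I$.

\begin{lemma}
\label{l-ops}
Let $z\in Z$ and $\tau\in\R$. Each of the following takes $O(1)$ LPs with $O(N)$ variables and constraints.
\begin{itemize}
\item[\rm(a)] The operation $\Test(z,\tau)$, which makes at most two cuts. Afterwards, either $\beta(z)\le\tau$, or $g_z>\tau$ in the interior of $I$ and hence $\alpha(z)\ge\tau$.
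\item[\rm(b)] Computing $\alpha(z)$, $\beta(z)$, and a point $z'\in Z$ with $\beta(z')\le\beta(z)-\alpha(z)$.
\item[\rm(c)] Computing a breakpoint in the interior of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{gap}, the set $J(z,\tau)=\{\lambda\in I\mid g_z(\lambda)\le\tau\}$ is the projection of the polyhedron
\[
\{(\lambda,w)\mid \lambda\in I,\ C\T w=c_0+\lambda c_1,\ w\ge\zero,\ w\T\sigma(z)\le\tau\}.
\]
Two LPs find the ends of this interval or show that it is empty. We cut at these ends if they exist. The new bracket is contained in the interval, or its interior is disjoint from it.

(b) The convex function $g_z$ attains its maximum at an end of $I$, which gives $\beta(z)$. Next, solve the LP in the variables $z'$ and $\theta$
\[
\text{maximize }\theta\quad\text{subject to}\quad z'\in Z,\quad \ell_{z'}(\lambda)\ge\ell_z(\lambda)+\theta\ \text{ for }\lambda\in\{\llam,\ulam\}.
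\]
A feasible solution satisfies $0\le g_{z'}\le g_z-\theta$ on all of $I$, so $\theta\le\alpha(z)$. On the other hand, let $V$ be the convex hull of the vertices of $Z$. By the minimax theorem,
\[
\max_{z'\in V}\min_{\lambda\in I}\,(\ell_{z'}(\lambda)-\ell_z(\lambda))
=\min_{\lambda\in I}\max_{z'\in V}\,(\ell_{z'}(\lambda)-\ell_z(\lambda))=\alpha(z).
\]
So the optimal value is $\alpha(z)$, and any optimal $z'$ is as required.

(c) Let $\hat z$ be optimal for \eqref{primal} at the midpoint of $I$. Compute $J(\hat z,0)$ as in (a), without cutting. This interval contains the midpoint and is not all of $I$, so one of its ends is in the interior of $I$. At that point, the nonnegative piecewise linear function $g_{\hat z}$ is zero, and it is positive on one side. So its slope changes there.
\end{proof}

\section{Bounding the number of scales}
\label{s-scales}

The gaps at breakpoints can differ by arbitrarily large factors. This section shows that nevertheless any sufficiently fast growing sequence of such factors is short. This bound will take the place of the bit length.

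\begin{definition}
A \emph{height} is a positive number $g_z(\lambda)$ where $z$ is a vertex of $Z$ and $\lambda$ is a breakpoint. A \emph{squaring sequence} is a sequence of reals $\rho_1,\dots,\rho_k$ with $\rho_1\ge2$ and $\rho_{j+1}\ge\rho_j^2$ for $1\le j<k$.
\end{definition}

The next lemma is a multiplicative counterpart of a lemma of Goemans on geometrically decreasing signed sums of given numbers (see Radzik, 1998). Its proof is a pigeonhole argument in the manner of Siegel's lemma, of the kind that Strassen (1974) applied to numbers of doubly exponential growth. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. It is submultiplicative.

\begin{lemma}
\label{l-scales}
Let $p_1,q_1,\dots,p_k,q_k$ be integer polynomials in $s\ge1$ variables, of degree at most $\delta\ge1$ and norm at most $H\ge1$. Let $\xi\in\R^s$ with $q_j(\xi)\ne0$ for all $j$. If the numbers $\rho_j=p_j(\xi)/q_j(\xi)$ form a squaring sequence, then
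\[
k\le 2s\log(24\delta)+2\log\log(6H)+4.
\]
\end{lemma}

\begin{proof}
By induction, $\rho_j\ge2\rho_1\cdots\rho_{j-1}$ for all $j$. For $S\subseteq\{1,\dots,k\}$, let $\rho_S=\prod_{j\in S}\rho_j$. If $S\ne S'$ and the largest element of their symmetric difference is in $S$, it follows that $\rho_S\ge2\rho_{S'}$. So each of the $2^k$ numbers $\rho_S$ exceeds the sum of all smaller ones. The sums $\sum_{S\in\mathcal F}\rho_S$ are therefore distinct for the $2^{2^k}$ families $\mathcal F$ of subsets of $\{1,\dots,k\}$.

The polynomial
\[
\sum_{S\in\mathcal F}\ \prod_{j\in S}p_j\prod_{j\notin S}q_j
\]
takes at $\xi$ the value $q_1(\xi)\cdots q_k(\xi)\sum_{S\in\mathcal F}\rho_S$, so these polynomials are distinct as well. They have degree at most $k\delta$, and there are $\binom{k\delta+s}{s}$ monomials of at most this degree. Each coefficient is an integer of absolute value at most $(2H)^k$, for which there are at most $(6H)^k$ possibilities. Taking logarithms gives
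\[
2^k\le k\log(6H)\binom{k\delta+s}{s}.
\]
We may assume $k\ge s$. Then the binomial coefficient is at most $(e(1+k\delta/s))^s\le(6\delta k/s)^s$, and so
\[
k\le\log k+\log\log(6H)+s\log(6\delta)+s\log(k/s).
\]
Since $\log u\le u/4+2$ for all $u>0$, we have $\log k+s\log(k/s)\le k/2+2+2s$. This gives the claim.
\end{proof}

\begin{lemma}
\label{l-T}
Let $T$ be the largest length of a squaring sequence whose terms are quotients of two heights. Then $T=O(Nd\log d)$. If the data are rational with total bit length $L$, then also $T=O(\log L)$.
\end{lemma}

\begin{proof}
Let $\xi$ list the $s=N(d+1)+2d$ entries of $C,h,c_0,c_1$. For a vertex $z$, Cramer's rule expresses $c_0\T z$ and $c_1\T z$ as quotients of integer polynomials in $\xi$ of degree at most $d+1$ and norm at most $(d+1)!$, with a denominator that is nonzero at $\xi$.

At a breakpoint $\lambda$ there are two optimal vertices $\hat z,\check z$ with $c_1\T\hat z\ne c_1\T\check z$, and
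\[
\lambda=\frac{c_0\T(\hat z-\check z)}{c_1\T(\check z-\hat z)},\qquad
g_z(\lambda)=c_0\T(\hat z-z)+\lambda\,c_1\T(\hat z-z).
\]
A quotient of two heights therefore results from twelve of the above quotients by a fixed number of arithmetic operations, none of which divides by zero. So it has the form $p(\xi)/q(\xi)$ with $q(\xi)\ne0$, for integer polynomials $p,q$ of degree $O(d)$ and norm $2^{O(d\log d)}$. Lemma~\ref{l-scales} gives the first bound.

For rational data, such a quotient has bit length polynomial in $L$. The $k$th term of a squaring sequence is at least $2^{2^{k-1}}$, which gives the second bound.
\end{proof}

\section{Estimating a gap up to a constant factor}
\label{s-narrow}

In this section $z$ is a fixed vertex of $Z$, and $\alpha$ and $\beta$ stand for the current values of $\alpha(z)$ and $\beta(z)$. We want to shrink the bracket until $\beta\le4\alpha$. It would be natural to test at $\sqrt{\alpha\beta}$, but square roots are not available, and $\alpha$ may be zero. The procedure $\Narrow$ in Figure~\ref{f-narrow} instead takes its step sizes from quotients of heights that it finds on the way.

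\begin{figure}[ht]
\hrule\medskip
$\Narrow(z,\rho)$\smallskip

\begin{tabular}{rl}
1& \textbf{loop}\\
2& \quad \textbf{for} $j=1,\dots,5$\\
3& \qquad $\tau_1\leftarrow\beta/\rho^2$, \ $\tau_2\leftarrow\rho^2\alpha$\\
4& \qquad $\Test(z,\tau_1)$, \ $\Test(z,\tau_2)$\\
5& \qquad \textbf{if} $\beta\le\rho^2\alpha$ \textbf{then return}\\
6& \qquad $\eta_j\leftarrow g_z(\lambda)$ for some breakpoint $\lambda$ in the interior of $I$\\
7& \qquad $\Test(z,\eta_j)$\\
8& \quad sort $\eta_1,\dots,\eta_5$ increasingly, \ $\rho'\leftarrow\min_{1\le j\le4}\eta_{j+1}/\eta_j$\\
9& \quad $\Narrow(z,\rho')$
\end{tabular}
\medskip\hrule
\caption{A procedure that shrinks the bracket until $\beta\le\rho^2\alpha$}
\label{f-narrow}
\end{figure}

\begin{lemma}
\label{l-narrow}
Let $z$ be a vertex of $Z$ with $g_z>0$ in the interior of $I$. Then after $O(T+1)$ LPs and cuts, $\Narrow(z,2)$ has returned with $\beta\le4\alpha$ or the computation has halted.
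\end{lemma}

\begin{proof}
By assumption, each $\eta_j$ is positive and hence a height. Call one execution of lines 2--7 a \emph{batch}.

Suppose the procedure does not return in line~5. Then at that moment
\begin{equation}
\label{squeeze}
\tau_2\le\alpha\le\beta\le\tau_1.
\end{equation}
Indeed, by Lemma~\ref{l-ops}(a) the alternatives are $\alpha\ge\tau_1$ and $\beta\le\tau_2$, and either implies $\beta\le\rho^2\alpha$. After line~7, we have $\alpha\ge\eta_j$ or $\beta\le\eta_j$. By line~3 and \eqref{squeeze}, each later height of the same batch is then at least $\rho^2\eta_j$ or at most $\eta_j/\rho^2$. Moreover, all five heights lie between the values $\alpha_0$ and $\beta_0$ of $\alpha$ and $\beta$ at the start of the batch. So in line~8,
\begin{equation}
\label{rho}
\rho'\ge\rho^2\qquad\text{and}\qquad(\rho')^4\alpha_0\le\beta_0.
\end{equation}

Consider two calls of $\Narrow$, an earlier one with argument $\hat\rho$ and a later one with argument~$\check\rho$. If the later call is nested in the earlier one, then $\check\rho\ge\hat\rho^2$ by \eqref{rho}. Otherwise, the earlier call has returned before the start of the batch that produced $\check\rho$. From that return on, $0<\beta\le\hat\rho^2\alpha$. So \eqref{rho} gives $\check\rho^4\le\beta_0/\alpha_0\le\hat\rho^2$, that is, $\hat\rho\ge\check\rho^2$.

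Hence the arguments of all calls other than the first, when sorted, form a squaring sequence of quotients of heights. So there are at most $T+1$ calls. Each batch ends with a return, a new call, or the halt of the computation, so there are $O(T+1)$ batches. Each batch takes $O(1)$ LPs and cuts by Lemma~\ref{l-ops}.
\end{proof}

\section{Locating a linear piece}
\label{s-locate}

We now show that at most $d+1$ applications of Lemma~\ref{l-narrow} suffice to reach a bracket on which $\phi$ is affine.

The idea is as follows. Let $\lambda^*$ be a point that stays in the bracket, and let $w$ be an optimal solution to \eqref{dual} for $\lambda^*$. The algorithm knows neither. However, by \eqref{gap}, each $z\in Z$ provides upper bounds $w_i\le\beta(z)/\sigma_i(z)$. We keep such bounds $U_i$. If $\beta(z)$ is within a constant factor of $g_z(\lambda^*)=\sum_iw_i\sigma_i(z)$, then the bound for any large term of this sum is accurate up to a factor $O(N)$. We need a point $z$ for which this happens at a \emph{new} index. It is not known which bounds are already accurate, so we keep a set $G$ of candidates and choose $z$ to make their estimated contribution to the gap as small as possible. Either the gap is much larger than this contribution, or we can rule out a candidate.

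Progress in one variable per phase is familiar from Tardos (1986) and Vavasis and Ye (1996). Bounds of the form ``gap divided by slack'' underlie the max central path of Allamigeon et al.\ (2022). The set $G$ is managed like the unmarked pages in the paging algorithm of Fiat et al.\ (1991).

\begin{figure}[ht]
\hrule\medskip
$\Locate$\smallskip

\begin{tabular}{rl}
1& $U_i\leftarrow\infty$ for $1\le i\le N$\\
2& \textbf{loop}\\
3& \quad $G\leftarrow\{i\mid U_i<\infty\}$\\
4& \quad \textbf{loop}\\
5& \qquad $z\leftarrow$ a vertex of $Z$ that minimizes $\sum_{i\in G}U_i\sigma_i(z)$, \ $\mu\leftarrow$ this minimum\\
6& \qquad $\Test(z,2\mu)$\\
7& \qquad \textbf{if} $\beta(z)>2\mu$ \textbf{then go to} line 11\\
8& \qquad \textbf{repeat} $\lceil\log(32N^2)\rceil$ \textbf{times}: $\Test(z,(\alpha(z)+\beta(z))/2)$\\
9& \qquad $z'\leftarrow$ a point of $Z$ with $\beta(z')\le\beta(z)-\alpha(z)$\\
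10& \qquad remove from $G$ an index $i\in G$ with largest $U_i\sigma_i(z')$\\
11& \quad $\Narrow(z,2)$\\
12& \quad $U_i\leftarrow\min\{U_i,\ \beta(z)/\sigma_i(z)\}$ for all $i$ with $\sigma_i(z)>0$
\end{tabular}
\medskip\hrule
\caption{The search algorithm, which halts as soon as $\phi$ is affine on the bracket}
\label{f-locate}
\end{figure}

The algorithm is shown in Figure~\ref{f-locate}. One execution of lines 3--12 is a \emph{phase}. All bounds $U_i$ are positive because $\beta(z)>0$. The objective in line~5 is therefore nonnegative on $Z$ and has a minimum, which is zero if $G$ is empty. Line~8 is reached only if $0<\beta(z)\le2\mu$, so that $G$ is then not empty. Line~11 is reached only if $g_z>2\mu\ge0$ in the interior of $I$, so that Lemma~\ref{l-narrow} applies.

\begin{lemma}
\label{l-phases}
The algorithm $\Locate$ completes at most $d$ phases.
\end{lemma}

\begin{proof}
Consider any finite initial part of the computation. Let $\lambda^*$ be a point in its last bracket, and hence in all its brackets. Let $w$ be a basic optimal solution to \eqref{dual} for $\lambda=\lambda^*$. It has at most $d$ positive components. By \eqref{gap}, at all times
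\begin{equation}
\label{key}
\alpha(z)\le\sum_{i=1}^Nw_i\sigma_i(z)\le\beta(z)\qquad\text{for all }z\in Z,
\end{equation}
where all terms of the sum are nonnegative. In particular, line~12 preserves the inequalities $w_i\le U_i$.

Call an index $i$ \emph{settled} if $U_i\le8Nw_i$. Then $w_i>0$, so at most $d$ indices are settled. A settled index stays settled because $U_i$ never increases. It suffices to show that each completed phase settles a new index.

We first show that, within a phase and before line~12, the set $G$ contains all settled indices. This is true in line~3. When line~8 is reached, $\mu>0$ and $\beta(z)-\alpha(z)\le2\mu$. Each test in line~8 at least halves this difference, so
\[
\beta(z')\le\frac{\mu}{16N^2}.
\]
By the minimality of $\mu$, we have $\sum_{i\in G}U_i\sigma_i(z')\ge\mu$. The index $i$ removed in line~10 therefore satisfies $U_i\sigma_i(z')\ge\mu/N>0$. By \eqref{key} applied to $z'$,
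\[
w_i\sigma_i(z')\le\frac{\mu}{16N^2}\le\frac{U_i\sigma_i(z')}{16N}.
\]
Thus $8Nw_i\le U_i/2<U_i$, and $i$ is not settled.

Now consider line~12, and let $\gamma=\sum_iw_i\sigma_i(z)$. By lines 6, 7, and 11,
\[
\gamma\ge\alpha(z)\ge\max\{2\mu,\ \beta(z)/4\}>0.
\]
The indices in $G$ contribute at most $\sum_{i\in G}U_i\sigma_i(z)=\mu\le\gamma/2$ to the sum $\gamma$. So there is an index $i\notin G$ with
\[
w_i\sigma_i(z)\ge\frac{\gamma}{2N}\ge\frac{\beta(z)}{8N}>0.
\]
This index is not settled before line~12, because $i\notin G$. Afterwards $U_i\le\beta(z)/\sigma_i(z)\le8Nw_i$, so it is settled.
\end{proof}

\begin{theorem}
\label{t-locate}
For any real data and any referee, $\Locate$ halts with a bracket on which $\phi$ is affine. It uses $O(Nd^2\log N)$ cuts and LPs, each LP with $O(N)$ variables and constraints, and a number of further arithmetic operations that is polynomial in $N$.

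Suppose the data, including the ends of $I_0$, are rational with total bit length $L$. Then the number of cuts and LPs is also $O(d(N\log N+\log L))$. If the LP solver returns solutions of bit length polynomial in that of its input, then all numbers that occur have bit length polynomial in $L$.
\end{theorem}

\begin{proof}
In each phase, line~10 is executed at most $N$ times and line~5 at most $N+1$ times. By Lemmas~\ref{l-ops} and~\ref{l-narrow}, a phase is completed, or the computation halts, within $O(N\log N+T)$ LPs and cuts. By Lemma~\ref{l-phases}, the computation halts in phase $d+1$ at the latest. Both bounds now follow from Lemma~\ref{l-T}. The work between two LPs is clearly polynomial in $N$.

It remains to bound the bit lengths. Cuts are only made in operations $\Test(z,\tau)$ where $z$ is a vertex. For vertices $z$, the following numbers have bit length bounded by a fixed polynomial in $L$, by Cramer's rule: the slacks $\sigma_i(z)$, the slopes and intercepts of the pieces of $g_z$, the breakpoints, the heights, and hence the arguments $\rho$ of $\Narrow$. Call these numbers, and the values of arithmetic expressions of bounded size in them, \emph{short}.

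The point $z'$ only serves to select an index. The remaining numbers that are passed from one step to another are the following.
\begin{itemize}
\item The numbers $\alpha(z)$ and $\beta(z)$ are values of $g_z$ at a breakpoint or at an end of $I$.
\item A new bound $U_i$ is $\beta(z)/\sigma_i(z)$, and $\mu=\sum_{i\in G}U_i\sigma_i(z)$.
\item A threshold $\tau$ is $2\mu$, $(\alpha+\beta)/2$, $\beta/\rho^2$, $\rho^2\alpha$, or a height.
\item A new end of $I$ solves $g_z(\lambda)=\tau$ on a piece of $g_z$ with nonzero slope.
\end{itemize}
In each case, the new number is an affine function, with short coefficients, of at most $N$ earlier such numbers. It can be brought to a common denominator with all earlier ones by multiplying that denominator by at most $N+1$ denominators of short numbers. So each step adds only a fixed polynomial in $L$ to the bit length of the common denominator, and likewise to the logarithm of the largest absolute value. The number of steps is polynomial, so all these numbers have polynomial bit length. The same then holds for the data of all LPs and for their solutions.
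\end{proof}

\section{Finding an equilibrium in strongly polynomial time}
\label{s-main}

We return to games, where the sign of $x\T a-\lambda$ serves as the referee. By exchanging the players if necessary, we can assume $n\le m$. The case $n=1$ is trivial.

\begin{theorem}
\label{t-main}
Let $2\le n\le m$. There is a deterministic algorithm that finds a Nash equilibrium of any real $m\times n$ game $(A,-A+ab\T)$ by solving $O(mn^2\log m)$ LPs with $O(m)$ variables and constraints, with a number of further arithmetic operations that is polynomial in $m$. For rational data of bit length $L$, the number of LPs is also $O(n(m\log m+\log L))$. If the LPs are solved as in Theorem~\ref{t-lp}, then the algorithm is strongly polynomial.
\end{theorem}

\begin{proof}
Let $I_0=[\min_ia_i,\max_ia_i]$, so that $x\T a\in I_0$ for all $x\in X$. If $I_0$ is a single point $\lambda$, then solving $P_\lambda$ and $D_\lambda$ gives an equilibrium by Lemma~\ref{l-nash}.

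Otherwise, write $D_\lambda$ in the form \eqref{primal} with $z=(y,t)$, where $\one\T y=1$ becomes two inequalities. Then $d=n+1$ and $N=m+n+2$, and the constraint matrix has rank $d$. We run $\Locate$ and keep optimal solutions $(\underline x,\underline v)$ to $P_{\llam}$ and $(\overline x,\overline v)$ to $P_{\ulam}$ with
\begin{equation}
\label{signs}
\underline x\T a\ge\llam,\qquad \overline x\T a\le\ulam.
\end{equation}
For $I_0$, any optimal solutions satisfy \eqref{signs}. For a cut at $\lambda$, the referee computes an optimal solution $(x,v)$ to $P_\lambda$. Then $(\lambda,x,v)$ replaces $(\llam,\underline x,\underline v)$ if $x\T a\ge\lambda$, and otherwise $(\ulam,\overline x,\overline v)$. This preserves \eqref{signs} at the cost of one LP per cut.

When $\Locate$ halts, $\phi$ is affine on $[\llam,\ulam]$. By \eqref{signs}, some convex combination $(\lambda,x,v)$ of $(\llam,\underline x,\underline v)$ and $(\ulam,\overline x,\overline v)$ satisfies $x\T a=\lambda$. It is found from one linear equation. The constraints of $P_\lambda$ are linear in $(\lambda,x,v)$, so $(x,v)$ is feasible for $P_\lambda$. It is optimal because $v=\phi(\lambda)$. With any optimal solution $(y,t)$ to $D_\lambda$, the pair $(x,y)$ is an equilibrium by Lemma~\ref{l-nash}.

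The bounds on the number of LPs and on the bit lengths follow from Theorem~\ref{t-locate}. The final interpolation and the last LP keep the bit lengths polynomial. With a strongly polynomial LP solver, both conditions of Definition~\ref{d-strong} therefore hold.
\end{proof}

The result extends to the \emph{bilinear games} of Garg, Jiang, and Mehta (2011), in which the two simplices are replaced by polytopes.

\begin{theorem}
Let $X=\{x\ge\zero\mid Ex=e\}$ and $Y=\{y\ge\zero\mid Fy=f\}$ be nonempty and bounded, and let $A+B=ab\T$. Then an equilibrium of the game with payoffs $x\T Ay$ and $x\T By$ on $X\times Y$ can be found in strongly polynomial time.
\end{theorem}

\begin{proof}
Delete redundant rows of $E$, and replace \eqref{PD} by
\[
\begin{array}{llll}
P_\lambda:& \text{minimize } f\T v &\text{subject to}& A\T x+F\T v\ge b\lambda,\quad x\in X,\\[.5ex]
D_\lambda:& \text{maximize } \lambda b\T y+e\T t &\text{subject to}& Ay+E\T t\le\zero,\quad y\in Y,
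\end{array}
\]
with vectors $v$ and $t$. Both LPs are feasible, by LP duality applied to linear functions on the polytopes $Y$ and $X$. The constraint matrix of $D_\lambda$ has full column rank. For optimal solutions, complementary slackness shows as in Lemma~\ref{l-nash} that $x$ attains the upper bound $-e\T t$ of $x\T Ay$ on $X$. If $x\T a=\lambda$, then also $y$ attains the upper bound $f\T v$ of $x\T By$ on $Y$. Let $I_0$ be the range of $x\T a$ on $X$, found by two LPs. The rest of the proof of Theorem~\ref{t-main} applies, with $f\T v$ as the objective value of $P_\lambda$.
\end{proof}

\section{Rank-1 games with an exponentially long binary search}
\label{s-slow}

This section shows that the algorithm $\Bin$ of AGMSS (Section~5) is not strongly polynomial, whichever LP solver it uses. That algorithm starts with the bracket $I_0$ and solves $P_\lambda$ at the midpoint $\lambda$. If $x\T a<\lambda$, it looks for an equilibrium whose parameter lies between $\lambda$ and the nearest breakpoint at or below $\lambda$. If there is none, that breakpoint becomes the new right end of the bracket. The other case is symmetric.

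We construct exponentially many breakpoints in geometric progression. The method is the repeated reflection of a polygon, due to Ben-Tal and Nemirovski (2001) and Kaibel and Pashkovich (2011), here applied to points on a hyperbola.

\begin{theorem}
\label{t-slow}
For every $k\ge2$ there is a $(k+2)\times(k+1)$ rank-1 game on which $\Bin$ takes at least $2^k-2$ iterations.
\end{theorem}

\begin{proof}
Let $\kappa_i=2^{2^i-1}$. For $y\in Y\subseteq\R^{k+1}$ and $0\le i\le k$, let
\[
p_i=1-\sum_{j=1}^iy_j,\qquad r_i=1+\sum_{j=1}^i\kappa_jy_j,
\]
so that $p_k=y_{k+1}$. Consider the constraints
\begin{equation}
\label{fold}
r_{i-1}\le\kappa_ip_i\qquad(1\le i\le k).
\end{equation}
Let $\Pi_i$ be the convex set of points $(p_i,r_i)$ for all $y_1,\dots,y_i\ge0$ that satisfy the first $i$ of these constraints. We claim that $\Pi_i$ is the convex hull of the points $u_j=(2^{-j},2^j)$ for $0\le j<2^i$.

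This is clear for $i=0$. For $i\ge1$, the conditions on $y_i$ are $0\le y_i\le p_{i-1}-r_{i-1}/\kappa_i$. This range is nonempty at each $u_j$ with $j<2^{i-1}$, and hence on all of $\Pi_{i-1}$. As $y_i$ runs through it, $(p_i,r_i)$ traverses the segment from $(p_{i-1},r_{i-1})$ to its image under the linear map $(p,r)\mapsto(r/\kappa_i,\kappa_ip)$. This map sends $u_j$ to $u_{2^i-1-j}$, which proves the claim. In particular, $p_k>0$ on $\Pi_k$, so every point of $\Pi_k$ comes from some $y\in Y$.

An affine function on $Y$ agrees there with a linear function and thus defines a row of a matrix. Define $A$ by
\[
(Ay)_i=r_k+M(r_{i-1}-\kappa_ip_i)\quad(1\le i\le k),\qquad (Ay)_{k+1}=r_k,\qquad (Ay)_{k+2}=0,
\]
with a large integer $M$ chosen below. Let $K=2^k-2$ and $\Lambda=2\cdot4^K$, and let $a=(1,\dots,1,0,\Lambda)\T$ and $b=(0,\dots,0,-1)\T$. Then $I_0=[0,\Lambda]$ and
\[
\phi(\lambda)=\max_{y\in Y}\Bigl(-\lambda p_k-r_k-M\max\bigl\{0,\ \max_{1\le i\le k}(r_{i-1}-\kappa_ip_i)\bigr\}\Bigr).
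\]
Consider the LP that maximizes $-\lambda p_k-r_k$ over $Y$ subject to \eqref{fold}. Its basic dual solutions are finitely many affine functions of $\lambda$. So for $\lambda\in I_0$ it has optimal multipliers for \eqref{fold} whose sum is bounded independently of $\lambda$. Let $M$ be such a bound. Then by LP duality, the penalized problem has the same value as this LP, that is,
\[
\phi(\lambda)=\max_{0\le j<2^k}(-\lambda2^{-j}-2^j)\qquad(\lambda\in I_0).
\]
The breakpoints in the interior of $I_0$ are therefore $2\cdot4^j$ for $0\le j<K$.

Since $r_k\ge1$, row $k+2$ is never tight in $D_\lambda$. So every optimal solution to $P_\lambda$ has $x_{k+2}=0$ and hence $x\T a\le1$. Suppose the bracket is $[0,2\cdot4^j]$ with $j\ge1$. Its midpoint is $4^j$, and the nearest breakpoint below is $2\cdot4^{j-1}$, which exceeds~1. So $\Bin$ finds no equilibrium and continues with $[0,2\cdot4^{j-1}]$. This happens for $j=K,\dots,1$.
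\end{proof}

The payoffs of these games have exponentially many bits, in agreement with the polynomial bound of AGMSS. The algorithm of Theorem~\ref{t-main} solves the same games with $O(k^3\log k)$ LPs.

\section{Conclusions}
\label{s-concl}

Rank-1 games, like zero-sum games, can be solved with a number of arithmetic operations that is polynomial in the number of strategies. Two questions remain open.

The first is the best exponent, for which we do not claim that our bound is optimal. For $n\times n$ games, $\Locate$ makes $O(n^3\log n)$ cuts. Against an arbitrary referee, $\Omega(n)$ cuts are needed, as seen from the LPs of Section~\ref{s-slow} when the referee always keeps the side with more breakpoints. Our bound is dominated by the estimation of gaps in Section~\ref{s-narrow}. All other steps together use $O(n^2\log n)$ LPs.

The second question concerns LPs in which the parameter occurs both in the objective and on the right-hand side. They arise when a \emph{symmetric} equilibrium of a symmetric rank-1 game is sought. The optimal value is then in general piecewise quadratic, and Theorem~\ref{t-locate} does not cover this case.

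\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Adsul, B., J. Garg, R. Mehta, and M. Sohoni (2011). Rank-1 bimatrix games: a homeomorphism and a polynomial time algorithm. \emph{Proc.\ 43rd STOC}, 195--204.
\item Adsul, B., J. Garg, R. Mehta, M. Sohoni, and B. von Stengel (2018). Fast algorithms for rank-1 bimatrix games. arXiv:1812.04611. Also in \emph{Operations Research} 69 (2021).
\item Allamigeon, X., D. Dadush, G. Loho, B. Natura, and L. A. V\'egh (2022). Interior point methods are not worse than simplex. \emph{Proc.\ 63rd FOCS}.
\item arXiv:2612.15390 (2026). Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. Preprint.
\item Ben-Tal, A., and A. Nemirovski (2001). On polyhedral approximations of the second-order cone. \emph{Mathematics of Operations Research} 26, 193--205.
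\item Chen, X., X. Deng, and S.-H. Teng (2009). Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM} 56, Article 14.
\item Edmonds, J. (1967). Systems of distinct representatives and linear algebra. \emph{Journal of Research of the National Bureau of Standards} 71B, 241--245.
\item Fiat, A., R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, and N. E. Young (1991). Competitive paging algorithms. \emph{Journal of Algorithms} 12, 685--699.
\item Garg, J., A. X. Jiang, and R. Mehta (2011). Bilinear games: polynomial time algorithms for rank based subclasses. arXiv:1109.6182.
\item Heyman, J. L. (2019). A manifold of polynomial time solvable bimatrix games. arXiv:1904.04251.
\item Kaibel, V., and K. Pashkovich (2011). Constructing extended formulations from reflection relations. \emph{Proc.\ 15th IPCO}, 287--300.
\item Kannan, R., and T. Theobald (2010). Games of fixed rank: a hierarchy of bimatrix games. \emph{Economic Theory} 42, 157--173.
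\item Megiddo, N. (1979). Combinatorial optimization with rational objective functions. \emph{Mathematics of Operations Research} 4, 414--424.
\item Mehta, R. (2014). Constant rank bimatrix games are PPAD-hard. \emph{Proc.\ 46th STOC}; arXiv:1402.3350.
\item Mehta, R., V. V. Vazirani, and S. Yazdanbod (2014). Settling some open problems on 2-player symmetric Nash equilibria. arXiv:1412.0969.
\item Norton, C. H., S. A. Plotkin, and \'E. Tardos (1992). Using separation algorithms in fixed dimension. \emph{Journal of Algorithms} 13, 79--98.
\item OpenAI (2026). Resolution of Smale's ninth problem, as cited in Section~1.2 of arXiv:2612.15390.
\item Radzik, T. (1998). Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization}, Vol.~1, Kluwer, 429--478.
\item Strassen, V. (1974). Polynomials with rational coefficients which are hard to compute. \emph{SIAM Journal on Computing} 3, 128--149.
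\item Tardos, \'E. (1986). A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Operations Research} 34, 250--256.
\item Vavasis, S. A., and Y. Ye (1996). A primal-dual interior point method whose running time depends only on the constraint matrix. \emph{Mathematical Programming} 74, 79--120.
\end{list}

\end{document}
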